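\documentclass[a4paper, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem*{example}{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\id}{\textup{id}}
\newcommand{\Is}{\textup{Isom}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\Fix}{\textup{Fix}}
\newcommand{\Core}{\textup{Core}}
\newcommand{\Irr}{\textup{Irr}}
\newcommand{\Eucl}{\textup{Eucl-rk}}
\newcommand{\CAT}{\textup{CAT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\olim}{\omega\textup{-}\lim}

\title[De Rham decomposition of limits of CAT$(0)$-spaces]{GH-convergence of CAT$(0)$-spaces: stability of the de Rham decomposition}
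\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_j$ be proper CAT$(0)$-spaces with uniformly cocompact, closed, totally disconnected groups of isometries, converging in the Gromov-Hausdorff sense. We do not assume geodesic completeness. We show that, after passing to minimal convex cores, the dimension of the Euclidean factor is stable in the limit. If the groups are unimodular, for instance discrete, the number of irreducible factors is stable too. The first statement needs no unimodularity, while the second one is false without it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Euclidean rank} $\Eucl(X)$ of a proper CAT$(0)$-space $X$ is the largest $k$ such that $X$ is isometric to a product $\R^k\times Y$. N.~Cavallucci \cite[Theorems 1 and 2]{Cav23b} proved that it is continuous under Gromov-Hausdorff convergence of \emph{geodesically complete} spaces carrying uniformly cocompact groups which are closed, totally disconnected and \emph{unimodular}. In this paper we remove both the emphasized assumptions, and then we extend the stability from the Euclidean factor to the whole de Rham decomposition.

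Without geodesic completeness one has to discard the inessential part of a space: a line with segments of length $1/j$ attached at the integers has no Euclidean factor, yet it converges to $\R$. Suppose that $\Is(X)$ is cocompact. We call $X$ \emph{minimal} if it is its only non-empty, closed, convex subset with boundary at infinity $\partial X$. In general $X$ contains a closed, convex, minimal subspace with boundary $\partial X$. It is unique up to isometry, and we call it the \emph{core} $\Core(X)$. Geodesically complete spaces are minimal, and every CAT$(0)$-group acts geometrically on a minimal space. See Section \ref{subsec-cat} for these facts.

\begin{theorem}
\label{theo-euclidean}
Let $X_j$ be proper $\CAT(0)$-spaces with closed, totally disconnected, $D_0$-cocompact groups $G_j<\Is(X_j)$. If $X_j$ converges to a proper space $X_\infty$ in the pointed Gromov-Hausdorff sense, then
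$$\Eucl(\Core(X_\infty))=\lim_{j\to+\infty}\Eucl(\Core(X_j)).$$
If the $X_j$ are minimal, for instance geodesically complete, then also $\Eucl(X_\infty)=\Eucl(X_j)$ for all large $j$.
\end{theorem}

A minimal space has a canonical de Rham decomposition $\R^k\times X^1\times\cdots\times X^m$, where the $X^i$ are irreducible and are neither points nor lines. We set $\Irr(X):=m$. The second result says that an irreducible factor cannot break into a product in the limit.

\begin{theorem}
\label{theo-derham}
In the situation of Theorem \ref{theo-euclidean}, assume that each $G_j$ is unimodular or, more generally, that each $\Is(\Core(X_j))$ has no fixed point at infinity. Then
$$\Irr(\Core(X_\infty))=\lim_{j\to+\infty}\Irr(\Core(X_j)).$$
If the $X_j$ are geodesically complete and $X_\infty=\R^k\times X_\infty^1\times\cdots\times X_\infty^m$ is the de Rham decomposition of the limit, then for large $j$ that of $X_j$ can be written as $\R^k\times X_j^1\times\cdots\times X_j^m$, with $X_j^i$ converging to $X_\infty^i$ for every $i$.
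\end{theorem}

So for discrete groups the whole decomposition of the core is stable, with no hypothesis other than the bound on the codiameter. In view of Theorem \ref{theo-euclidean} one could expect the same for all totally disconnected groups. This is false.

\begin{theorem}
\label{theo-counterexample}
There are irreducible, proper, geodesically complete $\CAT(0)$-spaces $X_j$ with closed, totally disconnected, uniformly cocompact groups of isometries, such that $X_j$ converges to the product of two $3$-regular trees.
\end{theorem}

The stability of the Euclidean factor was first obtained by Cavallucci and Sambusetti for nonsingular discrete groups of geodesically complete spaces, see \cite{CS24}. The proof in \cite{Cav23b} rests on the convergence theory of \cite{Cav23a}, which uses geodesic completeness and unimodularity. For a fixed discrete group, the relation between the group and the factors of the space was studied by Caprace and Monod \cite{CM09a,CM19}. We know of no earlier stability result for the non-Euclidean factors in the setting of Theorem \ref{theo-derham}.

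From \cite{CM19} and \cite{Cav23b} we take the idea of detecting the Euclidean factor by a commensurated subgroup, and from \cite{Cav23b} that of transporting this subgroup from the limit group to $G_j$. We do so for an open subgroup, before knowing anything about collapsing, and we control its lift by the structure theorem of Tessera and Tointon \cite{TT21}. A circumradius argument then replaces the use of Haar measures. Theorem \ref{theo-derham} has two cases. If the core of the limit has a totally disconnected isometry group, a splitting of it produces a square complex for $G_j$ covered by a product of trees, and we exclude this by studying optimal Lipschitz maps. In the other case the groups turn out to be discrete and isomorphic to their limit, and Monod's superrigidity \cite{Mon06} applies.

The core of the limit is needed in Theorem \ref{theo-derham} even if the $X_j$ are minimal.

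\begin{example}
In the plane of curvature $-1/j^2$ take a quadrilateral having a base of length $1$ and two legs of length $1$ orthogonal to it. Identify the legs to get an annulus, and glue two such annuli along their legs, reversing the direction. The universal cover $X_j$ is $\CAT(-1/j^2)$. The bases line up to form axes of deck transformations. Axes are unique, so a non-empty, closed, convex, invariant set contains all the vertices, hence all of $X_j$. Thus $X_j$ is minimal and irreducible. It converges to the product of a $4$-regular tree with $[0,1]$.
\end{example}

Total disconnectedness cannot be dropped from Theorem \ref{theo-euclidean}: as noted in \cite{Cav23b}, rescalings of a symmetric space converge to a Euclidean space. For arbitrary groups we can still tell where the new Euclidean directions come from. The following extends \cite[Theorem 5]{Cav23b}.

\begin{theorem}
\label{theo-full}
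Let $X_j$ be proper, minimal $\CAT(0)$-spaces with $\Is(X_j)$ $D_0$-cocompact, converging to a proper space $X_\infty$. Let $M_j$ be the product of the non-Euclidean irreducible factors of $X_j$ whose isometry group is not totally disconnected. If a subsequence $M_{j_h}$ converges to $M_\infty$, then
$$\Eucl(\Core(X_\infty))=\Eucl(\Core(M_\infty))+\lim_{h\to+\infty}\Eucl(X_{j_h}).$$
\end{theorem}

Finally, as in \cite[Theorem 6]{Cav23b}, compactness turns stability into a statement at a fixed scale. Given $P\colon(0,1]\to\N$, we call a space \emph{$P$-packed} if, for every $r$, each ball of radius $1/r$ contains at most $P(r)$ points at mutual distance greater than $r$.

\begin{theorem}
\label{theo-scale}
Given $P$ and $D_0$ there is $\varepsilon>0$ with the following property. Let $X,Y$ be proper, minimal, $P$-packed $\CAT(0)$-spaces, each with a closed, totally disconnected, $D_0$-cocompact group of isometries. If $d_{\textup{GH}}(\overline B(x,1/\varepsilon),\overline B(y,1/\varepsilon))\le\varepsilon$, as pointed spaces, for some $x\in X$ and $y\in Y$, then $\Eucl(X)=\Eucl(Y)$. If moreover the two groups are unimodular, then $\Irr(X)=\Irr(Y)$.
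\end{theorem}

\section{Notation and recalls}

This section lists the results from the literature on which the proofs depend.

\subsection{$\CAT(0)$-spaces, cores and isometries}
\label{subsec-cat}
All CAT$(0)$-spaces are proper, and \cite{BH99} is our general reference. Actions are by isometries. An action is \emph{$D$-cocompact} if every orbit is $D$-dense. A subgroup of index $n$ is then $2nD$-cocompact, because its quotient is connected and covered by $n$ balls of radius $D$. An action is \emph{minimal} if there is no non-empty, closed, convex, invariant subset other than the whole space.

A group with a bounded orbit fixes the circumcentre of that orbit. The projection onto a closed, convex, invariant subset does not increase displacements. An isometry with constant positive displacement splits off a line \cite[II.6.15]{BH99}. We write $\ell(g)=\inf_y d(y,gy)$, and $g$ is \emph{semisimple} if the infimum is attained. For a non-empty bounded set $S$ of isometries the function
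$$f_S(y):=\sup_{s\in S}d(y,sy)$$
is convex and $2$-Lipschitz.

\begin{prop}
\label{prop-structure}
Let $X$ be a $\CAT(0)$-space with $\Is(X)$ cocompact.
\begin{itemize}
\item[(a)] Every group acting cocompactly preserves a core and acts minimally on it. In particular a normal subgroup with a bounded orbit acts trivially on this core.
\item[(b)] Bounded continuous convex functions on a minimal space are constant. Any two cores of $X$ are isometric. A product of cores is a core of the product. Geodesically complete spaces are minimal.
\item[(c)] If $X$ is minimal it has a unique decomposition $\R^k\times X^1\times\cdots\times X^m$ with the $X^i$ irreducible, unbounded, minimal and different from $\R$. Isometries preserve it, up to permuting isometric factors. So $\Eucl$ and $\Irr$ are additive under products of minimal spaces.
\item[(d)] If $X$ is minimal and $\Is(X)$ has no fixed point at infinity, then each $\Is(X^i)$ has no fixed point at infinity, and it is either totally disconnected or a Lie group.
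\item[(e)] If $X$ is minimal and $G<\Is(X)$ is closed, cocompact and unimodular, then the fixed points of $G$ at infinity lie in $\partial\R^k$. In particular $\Is(X)$ has none.
\end{itemize}
\end{prop}
\begin{proof}
Our minimal spaces are called boundary-minimal in \cite{CM09b}. The Tits boundary of $X$ is finite-dimensional \cite[Theorem C]{Kle99}. All the non-empty, closed, convex sets invariant under a cocompact group meet a fixed compact ball and have boundary $\partial X$. By Zorn's lemma one of them is minimal for inclusion, and it is a core by \cite[Proposition 1.5]{CM09b}. This gives (a).

A closed convex set with full boundary contains every ray issuing from any of its points. This gives the last two claims of (b). If a continuous convex function is bounded on each ray then its non-empty sublevel sets have full boundary, so it is constant if the space is minimal. This applies to the distance from a core, restricted to another core; hence two cores are parallel by \cite[II.2.12]{BH99}.

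Item (c) is \cite[Theorem 1.9]{CM09b}, see also \cite{FL08}. A point at infinity fixed by $\Is(X^i)$ has a canonical copy in each factor isometric to $X^i$, and the diagonal direction of these copies is fixed by $\Is(X)$. So (d) follows from \cite[Corollary 1.11]{CM09b}. Item (e) is \cite[Theorem M]{CM13}.
\end{proof}

A \emph{centre} of a set $\Delta\subseteq\partial X$ is a point of $\Delta$ whose Tits angle with every point of $\Delta$ is at most $\pi/2$. The Tits angle is lower semicontinuous for the cone topology \cite[II.9.5]{BH99}. So a non-empty closed set has no centre exactly when its intrinsic circumradius exceeds $\pi/2$.

\begin{prop}
\label{prop-centres}
Let $X$ be a $\CAT(0)$-space with $\Is(X)$ cocompact.
\begin{itemize}
\item[(a)] A group preserving a subset of $\partial X$ which has a centre fixes a point of $\partial X$.
\item[(b)] Let $Y\subseteq X$ be closed, convex and unbounded, and suppose that $\partial Y$ has no centre. Then the union of the closed convex sets which are minimal among those with boundary $\partial Y$ is non-empty, closed and convex. It splits as $Y_0\times Y_1$ with $\partial Y_0=\partial Y$.
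\end{itemize}
\end{prop}
\begin{proof}
The closed convex hull of the set of centres has diameter at most $\pi/2$, so it has a canonical circumcentre by \cite[Proposition 1.4]{BL05}. Item (b) is \cite[Proposition 3.6]{CM09b}.
\end{proof}

We also need two inequalities. The barycentre $\textup{bar}(y_1,\dots,y_n)$, that is the minimum point of $\sum_i d(\cdot,y_i)^2$, satisfies \cite[Theorem 6.3]{Stu03}
\begin{equation}
\label{eq-bar}
d(\textup{bar}(y_1,\dots,y_n),\textup{bar}(z_1,\dots,z_n))\le\frac1n\sum_{i=1}^n d(y_i,z_i).
\end{equation}
If $m,m'$ are the midpoints of $[y,z]$ and $[y',z']$, then \cite[Corollary 2.1.3]{KS93}
\begin{equation}
\label{eq-quad}
d(m,m')^2\le\tfrac12d(y,y')^2+\tfrac12d(z,z')^2-\tfrac14\big(d(y,z)-d(y',z')\big)^2.
\end{equation}

\subsection{Locally compact groups}
A subgroup $H<G$ is \emph{commensurated} if $H\cap gHg^{-1}$ has finite index in $H$ for every $g\in G$. A locally compact group $O$ is \emph{almost connected} if $O/O^\circ$ is compact; it is then compactly generated. We call a locally compact group \emph{almost nilpotent} if it has a compact, open, normal subgroup with finitely generated, virtually nilpotent quotient.

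\begin{prop}
\label{prop-lc}
Let $I$ be a locally compact, second countable group.
\begin{itemize}
\item[(a)] Every compact subgroup of $I$ lies in an open, almost connected subgroup $O$. Every such $O$ is commensurated in $I$ and has a compact normal subgroup $Q$ with $O/Q$ a Lie group.
\item[(b)] If $p\colon G\to I$ is a proper homomorphism with cocompact image and $O<I$ is open, then $p^{-1}(O)\to O$ is proper with cocompact image.
\item[(c)] If $I$ is totally disconnected, its compact open subgroups form a basis at the identity. Hence a continuous homomorphism from $I$ to a Lie group has open kernel.
\item[(d)] If $I$ is totally disconnected, the set of elements normalizing some compact open subgroup is closed.
\end{itemize}
\end{prop}
\begin{proof}
Items (a) and (c) are the theorems of van Dantzig and Gleason-Yamabe, see \cite{MZ55}. For (b), the $O$-orbits in the compact space $I/p(G)$ are open, hence compact. The set in (d) is $\{g : s(g)=s(g^{-1})=1\}$, where $s\colon I\to\N$ is the scale function, which is continuous \cite{Wil94}.
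\end{proof}

The next result extends a theorem of Breuillard, Green and Tao \cite{BGT12}.

\begin{prop}[{\cite[Corollary 2.4]{TT21}}]
\label{prop-TT}
For every $e\ge0$ there is $n_0(e)\in\N$ with the following property. Let $H$ be a locally compact group, $K<H$ a compact open subgroup and $S=KSK$ a compact, symmetric generating set containing the identity. If $S^n$ is covered by at most $n^e$ left translates of $S$ for some $n\ge n_0(e)$, then $H$ is almost nilpotent.
\end{prop}
\begin{proof}
Join distinct cosets $hK,h'K$ when $h^{-1}h'\in S$. The growth function of this vertex-transitive graph satisfies $\beta(n)\le n^e\beta(1)$. The quoted result gives an $H$-invariant quotient graph with finite fibres, on which $H$ induces a finitely generated, virtually nilpotent group with finite vertex stabilizers. The kernel of this action is closed and has finite index in the stabilizer of a fibre, so it is compact and open.
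\end{proof}

\subsection{Gromov-Hausdorff convergence}
We use ultralimits, as in \cite[\S3]{Cav22}. Fix a non-principal ultrafilter $\omega$; \emph{a.s.} means for $\omega$-almost every $j$. Let $(X_j,x_j)$ be pointed spaces and $G_j<\Is(X_j)$. A sequence $g_j\in G_j$ is \emph{admissible} if $d(x_j,g_jx_j)$ is a.s.\ bounded. It then defines an isometry $g$ of $\olim(X_j,x_j)$, and we write $g_j\to g$. A sequence of subsets $A_j\subseteq G_j$ is admissible if $\sup_{g\in A_j}d(x_j,gx_j)$ is a.s.\ bounded. We denote by $A_\omega$ the set of limits of admissible sequences which lie a.s.\ in $A_j$.

\begin{defin}
We are in the \emph{standard setting} if the $X_j$ are CAT$(0)$-spaces, the $G_j<\Is(X_j)$ are closed and $D_0$-cocompact for a fixed $D_0>0$, and $(X,x):=\olim(X_j,x_j)$ is proper. We then write $G:=G_\omega$.
\end{defin}

Here $X$ is CAT$(0)$, and $G$ is closed \cite[Proposition 3.8]{Cav22} and $D_0$-cocompact. If $X_j$ converges to a proper space $X_\infty$ then $X=X_\infty$ for every $\omega$. Moreover a property which holds a.s.\ for every $\omega$ holds for all large $j$. We will often use the following principle, proved by choosing a counterexample for each $j$.
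\begin{itemize}
\item[$(*)$] If for every choice of $g_j\in A_j$ a property holds a.s.\ for $g_j$, then a.s.\ it holds for all the elements of $A_j$.
\end{itemize}
By \cite[Theorem I.8.10]{BH99} the group $G_j$ has a presentation with generators
$$\Sigma_j:=\{g\in G_j : d(x_j,gx_j)<4D_0\}$$
and relations $gg'=g''$ among them. By subdividing geodesics, an admissible sequence is a product of a bounded number of sequences in $\Sigma_j$.

\section{Lifting subgroups from the limit}
\label{sec-lifts}

Throughout this section we are in the standard setting, and the $G_j$ need not be totally disconnected. Approximating open subgroups of a limit group goes back to Fukaya and Yamaguchi \cite{FY92}. We say that $(A_j)$ \emph{captures} $C\subseteq G$ if $g_j\to g\in C$ implies $g_j\in A_j$ a.s. In that case $C\subseteq A_\omega$.

\begin{lemma}
\label{lemma-capture}
Let $C\subseteq V\subseteq G$ with $C$ compact and $V$ open. There is an admissible sequence of open sets $A_j\subseteq G_j$ which captures $C$ and satisfies $A_\omega\subseteq V$.
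\end{lemma}
\begin{proof}
Cover $C$ by finitely many sets of the form $\{g : d(gy^i,z^i)<\delta,\ i=1,\dots,n\}$, with $y^1=x$, such that the sets defined by the corresponding weak inequalities lie in $V$. Write $y^i$ and $z^i$ as limits of points of $X_j$, and let $A_j$ be the union of the subsets of $G_j$ defined by the same strict inequalities.
\end{proof}

If $C$ is compact and open we can take $V=C$. We get an admissible sequence $C_j$, the \emph{lift} of $C$, such that for $g_j\to g$ we have $g\in C$ if and only if $g_j\in C_j$ a.s. By $(*)$ lifts are a.s.\ unique, and they respect inclusions, finite unions and intersections, inverses and products. In particular the lift of a compact open subgroup is a.s.\ a bounded open subgroup, so it is compact.

Let now $H<G$ be open and generated by a compact symmetric set $C\ni\id$. By Lemma \ref{lemma-capture} there is an admissible sequence of open symmetric sets $S_j$ capturing $C$, with $S_\omega\subseteq H$. We call $H_j:=\langle S_j\rangle$ the \emph{lift} of $H$. Observe that $S_\omega$ generates $H$. Moreover $(H_j)$ captures $H$: if $g_j\to c^1\cdots c^n$ with $c^i\in C$, choose $c^i_j\to c^i$ for $i<n$ and note that $(c^1_j\cdots c_j^{n-1})^{-1}g_j\to c^n$. By $(*)$ it follows that $H'<H$ implies $H'_j<H_j$ a.s. In particular $H_j$ is a.s.\ independent of the choices.

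\begin{lemma}
\label{lemma-cosets}
Let $H<G$ be open and compactly generated. Let $g_j\to g$ and $b^i_j\to b^i\in H$ for $i=1,\dots,n$, with $b^1_j=\id$. If $gH\subseteq\bigcup_i Hgb^i$, then $g_jH_j\subseteq\bigcup_i H_jg_jb^i_j$ a.s. If $H$ is commensurated in $G$, then $H_j$ is a.s.\ commensurated in $G_j$.
\end{lemma}
\begin{proof}
Fix $i$ and choose $s_j\in S_j$, with limit $s$. Then $gb^is\in Hgb^l$ for some $l$. So $g_jb^i_js_j(g_jb_j^l)^{-1}$ has limit in $H$, and it lies in $H_j$ a.s. By $(*)$ the set $\bigcup_iH_jg_jb^i_j$ is a.s.\ stable under right multiplication by $S_j$. Since it contains $g_j$, it contains $g_jH_j$.

The inclusion $gH\subseteq\bigcup_iHgb^i$ says that the cosets $(H\cap g^{-1}Hg)b^i$ cover $H$. So, if $H$ is commensurated, the first part and $(*)$ show that a.s.\ $[H_j:H_j\cap \gamma^{-1}H_j\gamma]<\infty$ for all $\gamma\in\Sigma_j$. This is enough, as $\Sigma_j$ is a symmetric generating set.
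\end{proof}

\begin{lemma}
\label{lemma-hom}
Suppose that $G$ has a compact open subgroup, and let $\theta\colon G\to\Delta$ be a continuous homomorphism to a discrete group. Then a.s.\ there are continuous homomorphisms $\theta_j\colon G_j\to\Delta$ such that $g_j\to g$ implies $\theta_j(g_j)=\theta(g)$ a.s.
\end{lemma}
\begin{proof}
Cover $\{g\in G: d(x,gx)\le4D_0\}$ by finitely many disjoint compact open sets on which $\theta$ is constant. Their lifts are a.s.\ disjoint and cover $\Sigma_j$. This defines a locally constant map $\theta_j\colon\Sigma_j\to\Delta$ with the required property for sequences in $\Sigma_j$. By $(*)$ it a.s.\ respects all the relations $gg'=g''$, so it extends to $G_j$. The property passes to bounded products, hence to all admissible sequences.
\end{proof}

The next lemma plays the role of \cite[Lemma 2.9]{Cav23b}. The change of basepoints in its second step is adapted from the proof of \cite[Theorem 2.6]{Cav23a}.

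\begin{lemma}
\label{lemma-fixed}
Suppose that $G$ has a compact open subgroup. Let $X_j=Y_j\times Y_j'$ with $G_j<\Is(Y_j)\times\Is(Y_j')$, where $Y_j'$ may be a point. Let $S_j\subseteq G_j$ be an admissible sequence of non-empty sets. If a.s.\ $S_j$ fixes a point of $Y_j$, then $S_\omega$ fixes a point of $Y:=\olim Y_j$.
\end{lemma}
\begin{proof}
Write $x_j=(y_j,y_j')$ and $x=(y,y')$. Displacement functions are computed on $Y_j$ and $Y$. Choose $R>0$ such that a.s.\ every element of $S_j$ moves $x_j$ by at most $R$. Let $B$ be the compact set $\{g\in G: d(x,gx)\le2R+2D_0\}$.

\noindent\textbf{Step 1:} \emph{there is $\sigma\in(0,R]$ such that every $S\subseteq B$ with $f_S\le\sigma$ at some point of $\overline B(y,D_0)$ fixes a point of $Y$.}\\
Otherwise there are $F_n\subseteq B$ without fixed points in $Y$ and a bounded sequence $u_n$ with $f_{F_n}(u_n)\to0$. The group $G^\circ$ is compact, so its fixed set $Y^0\subseteq Y$ is non-empty and $G$-invariant. After projecting and extracting we may assume $u_n\to u\in Y^0$, so that $f_{F_n}(u)\to0$. Let $C$ be the stabilizer of $u$ in $\Is(Y^0)$, and take $O\supseteq C$ and $Q$ as in Proposition \ref{prop-lc}(a). The homomorphism $p\colon G\to\Is(Y^0)$ factors through $G/G^\circ$, so $p^{-1}(Q)$ is open by Proposition \ref{prop-lc}(c). Hence $p^{-1}(CQ)$ is an open subgroup containing the stabilizer of $u$ in $G$. As $B$ is compact, this subgroup contains $F_n$ for large $n$. But the compact group $CQ$ fixes a point, a contradiction.

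\noindent\textbf{Step 2:} \emph{conclusion.}\\
Let $z_j$ be the projection of $y_j$ onto the non-empty convex set $C_j:=\{f_{S_j}\le\sigma\}$, and let $t_j:=d(y_j,z_j)$. If $\olim t_j<\infty$ put $w_j:=z_j$. Otherwise let $w_j\in[z_j,y_j]$ be at distance $\sqrt{t_j}$ from $z_j$. By convexity, in both cases $f_{S_j}(w_j)\le R$ and $\olim f_{S_j}(w_j)\le\sigma$. Choose $g_j\in G_j$ sending $(w_j,y_j')$ into $\overline B(x_j,D_0)$, and set $S_j':=g_jS_jg_j^{-1}$. Then $S'_\omega\subseteq B$, and $S'_\omega$ fixes a point of $Y$ by Step 1.

If $\olim t_j=\infty$, then $d(w_j,C_j)=\sqrt{t_j}$ tends to infinity along $\omega$. So $f_{S'_\omega}\ge\sigma$ on all of $Y$, which is impossible. Hence $\olim t_j<\infty$. Then $(g_j)$ is admissible and $S_\omega$ is conjugate to $S'_\omega$.
\end{proof}

\section{The proof of Theorem \ref{theo-euclidean}}

We first attach to the Euclidean factor of the limit a subgroup whose lifts are almost nilpotent.

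\begin{prop}
\label{prop-nilpotent}
In the standard setting suppose that the $G_j$ are totally disconnected. Let $\R^k\times Z$ be a $G$-invariant core of $X$, with $\Eucl(Z)=0$. Let $p\colon G\to\Is(Z)$ be the projection and $L:=\overline{p(G)}$. There is an open subgroup $O<L$ such that $H:=p^{-1}(O)$ is compactly generated, $H$ acts cocompactly on $\R^k$, and its lift $H_j$ is a.s.\ almost nilpotent and commensurated in $G_j$.
\end{prop}
\begin{proof}
By Proposition \ref{prop-lc}(a) there are an open commensurated subgroup $O<L$ and a compact $Q\triangleleft O$ such that $W:=O/Q$ is a connected Lie group. Give $W$ a left-invariant Riemannian metric. The map $G\to\Is(\R^k)\times L$ is proper with cocompact image. By Proposition \ref{prop-lc}(b), $H$ acts properly and cocompactly on $\R^k\times W$, so it is compactly generated. It is open and commensurated in $G$, hence $H_j$ is a.s.\ commensurated by Lemma \ref{lemma-cosets}.

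Set $e:=k+\dim W$, $n:=\max\{12,n_0(2e)\}$ and $o:=(0,1)\in\R^k\times W$. First multiply the metric of $W$ by a constant so large that its ball of radius $4n$ is $2$-bi-Lipschitz to a subset of $\R^{\dim W}$. Let $\Omega\subseteq\R^k\times W$ be a compact set whose $H$-translates cover. The image of $H$ in $W$ is dense, so finitely many points of $Ho$ suffice to approximate the $W$-coordinate of every point of $\Omega$ within $1/2$. Therefore, after multiplying the metric of $\R^k$ by a small constant, the orbit $Ho$ is $1$-dense in $\R^k\times W$. For the resulting product metric $d'$, the ball of radius $4n$ about $o$ is still $2$-bi-Lipschitz to a subset of $\R^e$.

Let $B_r:=\{h\in H: d'(o,ho)\le r\}$. The compact set $B_3$ generates $H$. By a volume count in $\R^e$, a subset of $B_{4n}o$ with mutual distances greater than $3$ has at most $(12n)^e\le n^{2e}$ points. So $B_{4n}$ is covered by at most $n^{2e}$ sets $h^iB_3$, with $h^i\in H$.

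Apply Lemma \ref{lemma-capture} to $C=B_3$ and $V=\{h\in H:d'(o,ho)<4\}$ to get sets $A_j$. Choose compact open subgroups $K_j<G_j$ moving each point of $\overline B(x_j,j)$ by at most $1/j$, so that $K_\omega=\{\id\}$. The sets $S_j:=K_j(A_j\cup A_j^{-1})K_j$ are compact, open and symmetric. They capture $B_3$ and $S_\omega\subseteq B_4$, so they generate the lift $H_j$. Choose $h^i_j\to h^i$. Any sequence $g_j\in S_j^n$ has its limit in some $h^iB_3$, and then $g_j\in h^i_jS_j$ a.s. By $(*)$, a.s.\ $S_j^n\subseteq\bigcup_ih^i_jS_j$, and Proposition \ref{prop-TT} applies.
\end{proof}

The next statement is a version of \cite[Proposition 4.5]{Cav23a} for minimal spaces. The parallel set argument is the known one, see also \cite{CM19}. The additional point is to obtain semisimplicity without extending geodesics.

\begin{prop}
\label{prop-flat}
Let $X=\R^k\times Z$ be minimal, with $\Eucl(Z)=0$, and let $G<\Is(X)$ be closed, totally disconnected and cocompact. Every open, commensurated, almost nilpotent subgroup $H<G$ fixes a point of $Z$.
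\end{prop}
\begin{proof}
Let $N\triangleleft H$ be compact and open, with $H/N$ finitely generated and virtually nilpotent. We claim that every $h\in H$ is semisimple. Take $y_n$ with $d(y_n,hy_n)\to\ell(h)$. Up to a subsequence, there are $g_n\in G$ such that $g_ny_n$ converges to a point $y$ and $h_n:=g_nhg_n^{-1}$ converges to some $h'\in G$. Then $d(y,h'y)=\ell(h)$. Each $h_n$ normalizes $g_nNg_n^{-1}$, so by Proposition \ref{prop-lc}(d) $h'$ normalizes a compact open subgroup $N'$. Let $y'$ be the projection of $y$ onto the $h'$-invariant set $\Fix(N')$. For large $n$ we have $h_n\in h'N'$, hence
$$d(y',h_ny')=d(y',h'y')\le\ell(h)=\ell(h_n).$$
So $h_n$ is semisimple, and so is $h$.

Thus $H/N$ acts properly and by semisimple isometries on $\Fix(N)$. It is virtually abelian by \cite[Theorem II.7.16]{BH99}. By the Flat Torus Theorem \cite[II.7.1]{BH99} there is a flat $F$, possibly a point, at finite Hausdorff distance from the orbits of $H$. Since $H$ is commensurated, $gF$ is parallel to $F$ for every $g\in G$. The union of the flats parallel to $F$ is closed, convex, $G$-invariant and of the form $F\times Y$. By minimality it is $X$. So $F$ is contained in a fibre $\R^k\times\{z\}$, and $H$ has bounded orbits in $Z$.
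\end{proof}

\begin{cor}
\label{cor-projection}
For $X=\R^k\times Z$ and $G$ as in Proposition \ref{prop-flat}, the closure $L$ of the projection of $G$ to $\Is(Z)$ is totally disconnected.
\end{cor}
\begin{proof}
Apply Proposition \ref{prop-nilpotent} to the constant sequence $(X,G)$. Its ultralimit is $(X,G)$, and the lift of $H$ is $H$ itself. By Proposition \ref{prop-flat} the group $O=\overline{p(H)}$ fixes a point of $Z$. So does the normal subgroup $L^\circ$ of $L$, which is therefore trivial by Proposition \ref{prop-structure}(a).
\end{proof}

This reduces Theorem \ref{theo-euclidean} to the case where the $X_j$ have no Euclidean factor.

\begin{prop}
\label{prop-key}
In the standard setting suppose that the $X_j$ are minimal, that $\Eucl(X_j)=0$ and that the $G_j$ are totally disconnected. Then $G$ has a compact open subgroup and $\Eucl(\Core(X))=0$.
\end{prop}
\begin{proof}
Let $k$ and $H$ be as in Proposition \ref{prop-nilpotent}. By Proposition \ref{prop-flat}, $H_j$ a.s.\ fixes a point of $X_j$.

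\noindent\textbf{Step 1:} \emph{$G$ has a compact open subgroup.}\\
Let $U<H$ be open and almost connected. Write $U=G^\circ B$, with $B\subseteq U$ compact and containing the identity, and let $c:=\max_{b\in B}d(x,bx)$. The lift $U_j$ is contained in $H_j$, so it has fixed points. Let $q_j$ be the one closest to $x_j$ and let $\rho_j:=d(x_j,q_j)$. The circumcentre of $U_jx_j$ is fixed by $U_j$. Hence every ball containing $U_jx_j$ has radius at least $\rho_j$.

Put $t:=D_0+c+2$ and suppose that $\rho_j\ge t$ a.s. Choose $g_j\in G_j$ sending $x_j$ within $D_0$ of the point of $[x_j,q_j]$ at distance $t$ from $x_j$. This sequence is admissible; let $g$ be its limit. The subgroup $U\cap g^{-1}Ug$ is open and contains $G^\circ$. So $U$ is covered by finitely many of its right cosets, with representatives $b^1=\id,b^2,\dots,b^n$ in $B$. By Lemma \ref{lemma-cosets}, a.s.\ every point of $g_jU_jx_j$ has the form $ug_jb^i_jx_j$ with $u\in U_j$. As $u$ fixes $q_j$, a.s.
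$$d(q_j,ug_jb^i_jx_j)\le d(q_j,g_jx_j)+d(x_j,b^i_jx_j)\le(\rho_j-t+D_0)+(c+1)=\rho_j-1.$$
Thus $U_jx_j\subseteq\overline B(g_j^{-1}q_j,\rho_j-1)$, a contradiction. Therefore $\rho_j<t$ a.s. Then $U$ fixes the point $\olim q_j$, so it is compact.

\noindent\textbf{Step 2:} \emph{$k=0$.}\\
By Step 1 we can apply Lemma \ref{lemma-fixed} to the generating sets $S_j$ of $H_j$. So $H=\langle S_\omega\rangle$ fixes a point of $X$. Since $H$ is cocompact on $\R^k$, we get $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-euclidean}]
Fix $\omega$. Choose a $G_j$-invariant core of $X_j$. The group induced on it is the quotient of $G_j$ by a compact normal subgroup. It is closed, totally disconnected and $D_0$-cocompact, and it is unimodular if $G_j$ is. The ultralimit of these cores is a closed, convex, $D_0$-dense subset of $X_\infty$, so its core is a core of $X_\infty$. Hence we may assume that we are in the standard setting with $X_j$ minimal.

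A product of $n$ unbounded factors contains $n$ points at distance $1$ from the basepoint and at mutual distance $\sqrt2$. As $X$ is proper, $\Eucl(X_j)$ and $\Irr(X_j)$ are a.s.\ bounded, hence a.s.\ constant. Write $X_j=\R^k\times Z_j$ with $\Eucl(Z_j)=0$, so that $X=\R^k\times Z$ with $Z=\olim Z_j$. By Corollary \ref{cor-projection}, $Z_j$ has a closed, totally disconnected, $D_0$-cocompact group of isometries. Proposition \ref{prop-key} gives $\Eucl(\Core(Z))=0$, that is $\Eucl(\Core(X))=k$. Since $\omega$ is arbitrary, the first assertion follows.

If $X=\R^l\times Y$, a closed convex subset with full boundary is a union of fibres $\R^l\times\{y\}$. So $k\le\Eucl(X)\le\Eucl(\Core(X))=k$, which proves the second assertion.
\end{proof}

\section{The proof of Theorem \ref{theo-derham}}

In this section an \emph{irreducible factor} is a minimal space $Y$ with cocompact isometry group, $\Eucl(Y)=0$ and $\Irr(Y)=1$. We begin with two facts about actions on a fixed space of this kind. Item (a) below is due to Caprace and Monod \cite[Corollary 3.8]{CM09b}, who also prove (b) and (c) for normal subgroups \cite[Theorem 1.10]{CM09b}.

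\begin{lemma}
\label{lemma-dense}
Let a locally compact group $\Lambda$ act continuously, cocompactly and without fixed points at infinity on an irreducible factor $Y$. Let $H<\Lambda$ be a commensurated subgroup with unbounded orbits.
\begin{itemize}
\item[(a)] The action of $\Lambda$ is \emph{reduced}: $Y$ is the only unbounded closed convex subset at finite Hausdorff distance from each of its $\Lambda$-translates.
\item[(b)] $H$ acts minimally on $Y$.
\item[(c)] If $H$ is open and compactly generated, then it has no fixed point at infinity.
\end{itemize}
\end{lemma}
\begin{proof}
Let $C\subseteq Y$ be closed, convex and unbounded, with $\partial C$ invariant under a group acting minimally on $Y$. Then \emph{either $C=Y$ or $\partial C$ has a centre}. Indeed, if there is no centre, the set $Y_0\times Y_1$ of Proposition \ref{prop-centres}(b) is invariant, so it is $Y$. By irreducibility $Y_1$ is a point. Hence $\partial C=\partial Y$ and $C=Y$.

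In (a) the boundary of the subset is $\Lambda$-invariant, so it has no centre by Proposition \ref{prop-centres}(a), and the alternative applies. Item (b) is (a) for the closed convex hull of an $H$-orbit.

Suppose that (c) fails. For an open subgroup $H'<H$ of finite index let $\Phi(H')\neq\emptyset$ be its fixed set in $\partial Y$. If $S$ is a compact generating set of $H'$, then $\Phi(H')$ is the boundary of any non-empty sublevel set $C$ of $f_S$. If $C=Y$, every $s\in S$ has bounded, hence constant, displacement. It then acts trivially because $\Eucl(Y)=0$, whereas $H'$ has unbounded orbits. So $C\ne Y$. Since $H'$ acts minimally by (b), $\Phi(H')$ has a centre $\eta_{H'}$.

The sets $\Phi(H')$ form a directed family, and their union $\Phi$ is $\Lambda$-invariant because $H$ is commensurated. By lower semicontinuity of the angle, an accumulation point of the net $(\eta_{H'})$ in the cone topology is a centre of the closure of $\Phi$. By Proposition \ref{prop-centres}(a) $\Lambda$ fixes a point at infinity, a contradiction.
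\end{proof}

The next proposition is a superrigidity statement which requires no invariant measure. Its proof follows the generalized harmonic map approach to commensurator superrigidity, see \cite{GKM08}. We replace the energy by the Lipschitz constant, and use the idea of a maximally stretched locus as in \cite{GK17}.

\begin{prop}
\label{prop-trees}
Let $T_1,T_2$ be infinite, locally finite trees and let $\Lambda<\Aut(T_1)\times\Aut(T_2)$ be closed and cocompact on $T_1\times T_2$. Let $\Lambda$ act continuously, cocompactly and without fixed points at infinity on an irreducible factor $Y$. Then, for some $i\in\{1,2\}$, the stabilizers of the vertices of $T_i$ have bounded orbits in $Y$.
\end{prop}
\begin{proof}
The stabilizers $\Lambda_v$ of the vertices of $T_i$ are open and commensurable to each other, hence commensurated. They act properly and cocompactly on the other tree, so they are compactly generated. If the statement fails they all have unbounded orbits, and Lemma \ref{lemma-dense} applies to each of them.

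Let $K$ be the stabilizer of a vertex of $T_2$. Let $\mathcal F$ be the set of maps $\phi$ from the vertices of $T_1$ to $Y$ which are equivariant under some open subgroup of finite index of $K$. This set is stable under pointwise geodesic interpolation. As $K$ is commensurated, $\Lambda$ acts on it by $(g\phi)(a)=g\phi(g^{-1}a)$. For an edge $e=[a,a']$ set $|\phi(e)|:=d(\phi(a),\phi(a'))$. The function $\lambda(\phi):=\max_e|\phi(e)|$ is convex and $\Lambda$-invariant on $\mathcal F$.

\noindent\textbf{Step 1:} \emph{$\lambda$ attains a minimum $\lambda_0>0$ on the $K$-equivariant maps.}\\
Such a map is given by choosing, for each $a$ in a finite set of representatives of the $K$-orbits of vertices, a fixed point of the compact group $K_a$. Suppose that $\lambda(\phi_n)$ is bounded and that $\phi_n(a)$ converges to $\xi\in\partial Y$. Then $d(\phi_n(a),g\phi_n(a))$ is bounded for each $g\in K$, so $K$ fixes $\xi$, against Lemma \ref{lemma-dense}(c). Hence the sublevel sets of $\lambda$ on these maps are compact and the minimum exists. It is positive because $K$ fixes no point of $Y$.

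\noindent\textbf{Step 2:} \emph{there is an edge $e_0$ with $|\phi(e_0)|=\lambda_0$ for every $\phi$ in $\mathcal Z:=\{\phi\in\mathcal F:\lambda(\phi)\le\lambda_0\}$.}\\
There is an edge $e_0$ for which this holds for all the $K$-equivariant $\phi\in\mathcal Z$. Otherwise choose, for each of the finitely many $K$-orbits of edges, a $K$-equivariant element of $\mathcal Z$ which is shorter than $\lambda_0$ on that orbit. By \eqref{eq-bar} their pointwise barycentre would have $\lambda<\lambda_0$.

Let now $\phi\in\mathcal Z$ be arbitrary. It is equivariant under a normal subgroup $K'\triangleleft K$ of finite index $n$. The pointwise barycentre $\bar\phi$ of the maps $g\phi$, $g\in K/K'$, is $K$-equivariant and lies in $\mathcal Z$. So
$$\lambda_0=|\bar\phi(e_0)|\le\frac1n\sum_{g\in K/K'}|(g\phi)(e_0)|.$$
No term exceeds $\lambda_0$, hence all of them equal $\lambda_0$. In particular $|\phi(e_0)|=\lambda_0$.

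\noindent\textbf{Step 3:} \emph{$Y$ splits off a line.}\\
Write $e_0=[a,a']$. The midpoint of $\phi,\psi\in\mathcal Z$ lies in $\mathcal Z$, so Step 2 and \eqref{eq-quad} give $d(\phi(a),\psi(a))=d(\phi(a'),\psi(a'))$. Thus $\phi(a)\mapsto\phi(a')$ is a well defined isometry from $\{\phi(a):\phi\in\mathcal Z\}$ onto $\{\phi(a'):\phi\in\mathcal Z\}$. These sets are non-empty and convex, and they are invariant under $\Lambda_a$ and $\Lambda_{a'}$ respectively. By Lemma \ref{lemma-dense}(b) they are dense in $Y$. We obtain an isometry of $Y$ with constant displacement $\lambda_0>0$, which contradicts $\Eucl(Y)=0$.
\end{proof}

We return to sequences, and treat the two cases described in the introduction.

\begin{prop}
\label{prop-td-limit}
In the standard setting suppose that the $X_j$ are irreducible factors and that the $G_j$ are totally disconnected, without fixed points at infinity. If $\Is(\Core(X))$ is totally disconnected, then $\Irr(\Core(X))=1$.
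\end{prop}
\begin{proof}
By Proposition \ref{prop-key}, $G$ has a compact open subgroup and a $G$-invariant core $X^0$ has no Euclidean factor. It is unbounded, so $n:=\Irr(X^0)\ge1$. Suppose $n\ge2$. Apply Lemma \ref{lemma-hom} to the permutation action $\theta$ of $G$ on the factors. The groups $\ker\theta_j$ are open and uniformly cocompact, and their ultralimit is $\ker\theta$. They have no fixed point at infinity by Lemma \ref{lemma-dense}(c). So, after enlarging $D_0$, we may assume that $X^0=Z^1\times Z^2$ with both factors unbounded and preserved by $G$.

\noindent\textbf{Step 1:} \emph{a product of graphs for $G$.}\\
The group $\Is(Z^c)$, $c=1,2$, is totally disconnected. Choose $z^c\in Z^c$ fixed by one of its compact open subgroups. The orbit $A^c:=Gz^c$ is $D_0$-dense in $Z^c$ and meets bounded sets in finite sets. Joining distinct points at distance at most $3D_0$ makes $A^c$ an infinite, connected, locally finite graph. Let $A$ be the Cartesian product of $A^1$ and $A^2$. An edge has \emph{colour} $c$ if it changes the $c$-th coordinate. Then:
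\begin{itemize}
\item[$(\square)$] two edges of different colours with a common vertex lie on a unique $4$-cycle with alternating colours.
\end{itemize}
The group $G$ has finitely many orbits of vertices in $A$. Choose representatives $v^1=(z^1,z^2),v^2,\dots,v^r$. Their stabilizers $U^a$ are compact and open. So are the sets $E_c^{ab}$ of those $g\in G$ for which $v^a$ and $gv^b$ span an edge of colour $c$.

\noindent\textbf{Step 2:} \emph{a product of trees for $G_j$.}\\
Let $A_j$ be the graph with vertex set $\bigsqcup_aG_j/U^a_j$, in which $gU^a_j$ and $g'U^b_j$ span an edge of colour $c$ when $g^{-1}g'$ lies in the lift of $E_c^{ab}$. It is a.s.\ well defined, since lifts preserve the identities $U^aE^{ab}_cU^b=E^{ab}_c=(E_c^{ba})^{-1}$. Denote by $v^a_j$ the vertex $U_j^a$.

Consider the sequences of vertices $(g_jv^a_j)$ with $g_j\to g$, up to a.s.\ equality. By the definition of lifts, $(g_jv^a_j)\mapsto gv^a$ is a bijection onto the vertices of $A$, which preserves and reflects adjacency of each colour. A sequence of neighbours of such a sequence is again of this form. Since $A$ is locally finite, for each fixed radius the balls about $v^a_j$ and about $v^a$ are a.s.\ isomorphic as coloured graphs. So $A_j$ is a.s.\ locally finite and satisfies $(\square)$. By $(*)$ the component of $v^1_j$ a.s.\ contains $\Sigma_jv^1_j$ and all the $v^a_j$, so $A_j$ is connected. The kernel of the action of $G_j$ on $A_j$ is compact and normal, hence trivial.

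Fill every alternating $4$-cycle of $A_j$ with a square. By $(\square)$ the link of each vertex is the complete bipartite graph on the edges of the two colours. So the universal cover of this complex is a product of trees $T_1\times T_2$, where $T_c$ accounts for the colour $c$ \cite[Theorem 3.8]{Wis07}. The trees are locally finite, and a.s.\ infinite because each $A^c$ contains a geodesic line. Indeed, if $T_c$ were finite, all the components of colour $c$ in $A_j$ would be finite; this case is excluded by the argument of Step 3, which then applies directly.

Let $\Lambda$ be the group of all the lifts to $T_1\times T_2$ of elements of $G_j$. The stabilizer in $\Lambda$ of a vertex is the image of a compact vertex stabilizer of $G_j$ under the lifting map, which is continuous and injective. Hence $\Lambda$ is closed in $\Aut(T_1)\times\Aut(T_2)$, and the surjection $\Lambda\to G_j$ is continuous. Moreover $\Lambda$ is cocompact on $T_1\times T_2$.

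\noindent\textbf{Step 3:} \emph{the stabilizer in $G_j$ of the component of $v_j^1$ in the subgraph of colour $c$ a.s.\ has unbounded orbits in $X_j$.}\\
Say $c=1$. The stabilizer $H$ of $z^2$ in $G$ is open and acts properly and cocompactly on $A^1$. So it is compactly generated and not compact. Let $H_j=\langle S_j\rangle$ be its lift. Every element of $H$ moves $v^1$ along a path of colour $1$. By the local isomorphisms of Step 2 and $(*)$, a.s.\ every element of $S_j$ moves $v_j^1$ along a path of colour $1$, so $H_j$ preserves the component in question. If $H_j$ a.s.\ fixed a point of $X_j$, then $H$ would be compact by Lemma \ref{lemma-fixed}. This proves Step 3.

By path lifting, the two stabilizers of Step 3 are the images in $G_j$ of the stabilizers in $\Lambda$ of a vertex of $T_2$ and of a vertex of $T_1$. This contradicts Proposition \ref{prop-trees} for the action of $\Lambda$ on $X_j$.
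\end{proof}

In the second case we use Monod's theorem \cite[Theorem 6]{Mon06} in the following form. \emph{Let $\Gamma$ be a uniform lattice in a product $L^1\times\cdots\times L^n$ of $n\geq2$ locally compact, $\sigma$-compact groups, with dense projection to each $L^l$. Then every reduced, unbounded action of $\Gamma$ on a $\CAT(0)$-space which is not a Euclidean space extends to a continuous action of the product.} Its use in Step 3 below follows \cite[\S4]{CM09a}.

\begin{prop}
\label{prop-lie-limit}
In the standard setting let $X_j=X^1_j\times\cdots\times X^m_j$ be products of $m\ge1$ irreducible factors, and let $X^i:=\olim X_j^i$. Suppose that the $G_j$ are totally disconnected, preserve each factor and have no fixed point at infinity. If none of the groups $\Is(\Core(X^i))$ is totally disconnected, then $\Irr(\Core(X^i))=1$ for every $i$.
\end{prop}
\begin{proof}
Choose $G$-invariant cores $Z^i\subseteq X^i$ and set $X^0:=\prod_iZ^i$. By Proposition \ref{prop-key}, $\Eucl(X^0)=0$ and $G$ has a compact open subgroup. So $G^\circ$ is compact and acts trivially on $X^0$. Each $Z^i$ is unbounded, hence it is enough to prove that $\Irr(X^0)\le m$.

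\noindent\textbf{Step 1:} \emph{$G$ is discrete, and $g_j\to\id$ implies $g_j=\id$ a.s.}\\
Take $Q^i\triangleleft O^i<\Is(Z^i)$ as in Proposition \ref{prop-lc}(a). The group $O^i$ contains the non-trivial normal subgroup $\Is(Z^i)^\circ$, so it has unbounded orbits. Let $H$ and $N$ be the preimages in $G$ of $\prod_iO^i$ and $\prod_iQ^i$. The group $H$ is open and commensurated. By Proposition \ref{prop-lc}(b) it is compactly generated and has unbounded orbits in every $Z^i$. The group $N$ is compact and normal in $H$, and it is open by Proposition \ref{prop-lc}(c).

By Lemmas \ref{lemma-cosets} and \ref{lemma-fixed}, a.s.\ $H_j$ is commensurated and has unbounded orbits in every $X_j^i$. So it acts minimally on every $X_j^i$, by Lemma \ref{lemma-dense}(b). By $(*)$ the generators of $H_j$ a.s.\ normalize the compact group $N_j$. The fixed set of $N_j$ in $X_j^i$ is then non-empty and $H_j$-invariant, so it is everything. Thus $N_j=\{\id\}$ a.s. Since $(N_j)$ captures the open subgroup $N$, both claims follow.

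\noindent\textbf{Step 2:} \emph{$G_j$ is a.s.\ discrete and isomorphic to $G$.}\\
It is discrete because $N_j$ is open. The group $G$ acts geometrically on $X$, so it is finitely presented. Write each generator as a limit. By Step 1 the relations hold a.s., so we get homomorphisms $\psi_j\colon G\to G_j$ with $\psi_j(g)\to g$ for every $g$. Again by Step 1, $g_j\to g$ implies $g_j=\psi_j(g)$ a.s. By $(*)$ the image of $\psi_j$ a.s.\ contains $\Sigma_j$, so $\psi_j$ is onto. Lemma \ref{lemma-hom}, applied to the identity of $G$, gives $\theta_j\colon G_j\to G$ such that $\theta_j\psi_j$ a.s.\ fixes the generators. So $\psi_j$ is injective.

\noindent\textbf{Step 3:} \emph{$\Irr(X^0)\le m$.}\\
Fix $j$ as in Step 2, so that $G$ acts geometrically on both $X^0$ and $X_j$. The action on $X^0$ is faithful, as its kernel lies in $N$. Suppose that $X^0$ has $n>m$ irreducible factors. Let $\Gamma<G$ be the subgroup of finite index which preserves each of them, and let $L^1,\dots,L^n$ be the closures of its images in their isometry groups. No $L^l$ is compact, and $\Gamma$ is a uniform lattice with dense projections in $L:=\prod_lL^l$.

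By Lemma \ref{lemma-dense}(c) and (a), the action of $\Gamma$ on each $X_j^i$ is reduced. So it extends continuously to $L$. If $L^l$ has unbounded orbits in $X_j^i$, it acts minimally by Lemma \ref{lemma-dense}(b). The elements of the other factors of $L$ commute with $L^l$, so they have constant displacement and act trivially on $X^i_j$. Hence at most one $L^l$ is unbounded on each $X^i_j$. Since $n>m$, some $L^l$ has bounded orbits in $X_j$. But $L$ acts properly on $X_j$, because its cocompact subgroup $\Gamma$ does. So $L^l$ is compact, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-derham}]
Fix $\omega$. As in the proof of Theorem \ref{theo-euclidean} we may assume that we are in the standard setting, with $X_j$ minimal and with $\Eucl(X_j)$ and $m:=\Irr(X_j)$ constant. By Proposition \ref{prop-structure}(e), under either hypothesis $\Is(X_j)$ has no fixed point at infinity, so Proposition \ref{prop-structure}(d) applies to the factors. By Corollary \ref{cor-projection} we can discard the Euclidean factor. Write
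$$X_j=M_j\times N_j,\qquad M_j=M_j^1\times\cdots\times M_j^p,\qquad N_j=N_j^1\times\cdots\times N_j^q,$$
where the $\Is(N_j^i)$ are totally disconnected, the $\Is(M_j^i)$ are Lie groups of positive dimension, and $p,q$ are a.s.\ constant. Then $\Is(X_j)=\Is(M_j)\times\Is(N_j)$, and the isometry group of each irreducible factor is $2m!D_0$-cocompact. Call $M^i$ and $N^i$ the ultralimits of the factors.

\noindent\textbf{Step 1:} \emph{$\Irr(\Core(N^i))=1$.}\\
Apply to $(N^i_j,\Is(N^i_j))$ either Proposition \ref{prop-td-limit} or Proposition \ref{prop-lie-limit} with one factor, according to whether $\Is(\Core(N^i))$ is totally disconnected or not.

\noindent\textbf{Step 2:} \emph{the $M_j$ have uniformly cocompact discrete groups $\Gamma_j$.}\\
Write $x_j=(y_j,z_j)\in M_j\times N_j$. By Proposition \ref{prop-key} the ultralimit of the groups $\Is(N_j)$ has a compact open subgroup; let $U_j$ be its lift. By $(*)$ the set $\{g\in\Is(N_j):d(z_j,gz_j)\le D_0\}$ is a.s.\ covered by $r$ left cosets of $U_j$, with $r$ independent of $j$. Let $\Gamma_j$ be the projection to $\Is(M_j)$ of $G_j\cap(\Is(M_j)\times U_j)$. As $U_j$ is compact, $\Gamma_j$ is a closed, totally disconnected subgroup of a Lie group. So it is discrete.

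For each $y\in M_j$ choose $g_y=(g_y',g_y'')\in G_j$ sending $(y,z_j)$ into $\overline B(x_j,D_0)$. Then $g_y''$ lies in one of the $r$ cosets. If $y$ and $w$ give the same coset, then $(g_w')^{-1}g_y'$ belongs to $\Gamma_j$ and sends $y$ within $2D_0$ of $w$. So the connected space $\Gamma_j\backslash M_j$ is covered by $r$ sets of diameter at most $2D_0$, and its diameter is at most $2rD_0$.

\noindent\textbf{Step 3:} \emph{$\Irr(\Core(M^i))=1$.}\\
Passing to a subgroup of index at most $p!$, we may assume that $\Gamma_j$ preserves each factor. It has no fixed point at infinity by Proposition \ref{prop-structure}(e). If $\Is(\Core(M^i))$ were totally disconnected, the ultralimit of the groups $\Is(M^i_j)$, which acts properly on an invariant core, would have a compact open subgroup. Lifting it, the identity component of $\Is(M_j^i)$ would be compact, hence trivial by Proposition \ref{prop-structure}(a). This is not the case. So Proposition \ref{prop-lie-limit} applies to $(M_j,\Gamma_j)$.

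\noindent\textbf{Step 4:} \emph{conclusion.}\\
By additivity $\Irr(\Core(X))=p+q=m$. Since $\omega$ is arbitrary, the first assertion follows. If the $X_j$ are geodesically complete, so are their factors and the ultralimits of the factors. These ultralimits are therefore minimal. By Proposition \ref{prop-key} and Steps 1 and 3 they are irreducible factors, so by uniqueness they are the pointed spaces $X^i_\infty$, in some order. For each large $j$ number the factors of $X_j$ so as to minimize the sum over $i$ of the pointed Gromov-Hausdorff distances between $X^i_j$ and $X^i_\infty$. This sum has ultralimit $0$ for every $\omega$, so it tends to $0$.
\end{proof}

\section{The proofs of Theorems \ref{theo-counterexample}, \ref{theo-full} and \ref{theo-scale}}

The counterexample is an analogue, for trees, of the deformations of left-invariant metrics of non-positive curvature on solvable Lie groups, compare \cite{AW76}.

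\begin{proof}[Proof of Theorem \ref{theo-counterexample}]
Let $T$ be the $3$-regular tree with edges of length $1$, and let $h$ be a Busemann function of an end $\xi$. At each vertex $h$ decreases along one edge, called negative, and increases along the other two, called positive. For $j\ge2$ let $\alpha:=\frac\pi2+\frac1j\le\frac{2\pi}3$. Let $X_j$ be the complex $T\times T$ in which each square carries the flat metric
$$dh_1^2+dh_2^2+2\cos\alpha\,dh_1dh_2,$$
where $h_i$ is the function $h$ of the $i$-th coordinate.

The link of a vertex is the complete bipartite graph $K_{3,3}$. An edge of the link has length $\alpha$ if it joins directions of the same sign, and $\pi-\alpha$ otherwise. A $4$-cycle uses two directions from each tree. If one of these pairs has opposite signs, the cycle has length $2\pi$. Otherwise all four directions are positive and the length is $4\alpha>2\pi$. A $6$-cycle has length at least $6(\pi-\alpha)\ge2\pi$. So $X_j$ is CAT$(0)$ \cite[II.5.4 and II.5.6]{BH99}. It is geodesically complete since it has no free faces \cite[II.5.10]{BH99}.

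The stabilizer $J$ of $\xi$ in $\Aut(T)$ is transitive on the vertices and changes $h$ by constants. So $J\times J$ is a closed, totally disconnected, $4$-cocompact group of isometries of $X_j$. The identity $X_j\to T\times T$ is bi-Lipschitz with constant tending to $1$, so $X_j$ converges to $T\times T$.

If $X_j$ were a non-trivial product, the link of a vertex would be the spherical join of two non-empty spaces. Both would be discrete, as the link is a graph. Distinct branch points of the link would then be at distance at least $\pi/2$, whereas two of them are at distance $\pi-\alpha<\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-full}]
Write $X_j=\R^{k_j}\times M_j\times N_j$ with $k_j=\Eucl(X_j)$. The space $N_j$ is minimal without Euclidean factor, and $\Is(N_j)$ is totally disconnected and $D_0$-cocompact. Let $\omega$ be any non-principal ultrafilter giving full measure to the subsequence. Then $X_\infty=\R^k\times M_\infty\times N$, with $k=\olim k_j$ and $N=\olim N_j$. By Proposition \ref{prop-key} we have $\Eucl(\Core(N))=0$. The formula follows from Proposition \ref{prop-structure}(b) and (c).
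\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-scale}]
Suppose that $(X_j,x_j)$ and $(Y_j,y_j)$ violate the same one of the two conclusions for a sequence $\varepsilon_j\to0$. By the packing condition and Gromov's precompactness theorem, along a subsequence both converge to proper spaces. The two limits are isometric by the assumption on the balls. For large $j$, Theorem \ref{theo-euclidean} shows that $X_j$ and $Y_j$ have the Euclidean rank of the core of this limit. In the unimodular case Theorem \ref{theo-derham} shows the same for $\Irr$. This is a contradiction.
\end{proof}

\begin{thebibliography}{GKM08}

\bibitem[AW76]{AW76}
R.~Azencott and E.N. Wilson.
\newblock Homogeneous manifolds with negative curvature. I.
\newblock {\em Trans. Amer. Math. Soc.}, 215:323--362, 1976.

\bibitem[BGT12]{BGT12}
E.~Breuillard, B.~Green, and T.~Tao.
\newblock The structure of approximate groups.
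\newblock {\em Publ. Math. IH\'ES}, 116:115--221, 2012.

\bibitem[BH99]{BH99}
M.~Bridson and A.~Haefliger.
\newblock {\em Metric spaces of non-positive curvature}.
\newblock Springer, 1999.

\bibitem[BL05]{BL05}
A.~Balser and A.~Lytchak.
\newblock Centers of convex subsets of buildings.
\newblock {\em Ann. Global Anal. Geom.}, 28:201--209, 2005.

\bibitem[Cav22]{Cav22}
N.~Cavallucci.
\newblock Continuity of critical exponent of quasiconvex-cocompact groups under Gromov-Hausdorff convergence.
\newblock {\em Ergodic Theory Dynam. Systems}, 2022.

\bibitem[Cav23a]{Cav23a}
N.~Cavallucci.
\newblock A GH-compactification of CAT$(0)$-groups via totally disconnected, unimodular actions.
\newblock arXiv:2307.05640, 2023.

\bibitem[Cav23b]{Cav23b}
N.~Cavallucci.
\newblock GH-convergence of CAT$(0)$-spaces: stability of the Euclidean factor.
\newblock arXiv:2309.14762, 2023.

\bibitem[CM09a]{CM09a}
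P.E. Caprace and N.~Monod.
\newblock Isometry groups of non-positively curved spaces: discrete subgroups.
\newblock {\em J. Topol.}, 2(4):701--746, 2009.

\bibitem[CM09b]{CM09b}
P.E. Caprace and N.~Monod.
\newblock Isometry groups of non-positively curved spaces: structure theory.
\newblock {\em J. Topol.}, 2(4):661--700, 2009.

\bibitem[CM13]{CM13}
P.E. Caprace and N.~Monod.
\newblock Fixed points and amenability in non-positive curvature.
\newblock {\em Math. Ann.}, 356(4):1303--1337, 2013.

\bibitem[CM19]{CM19}
P.E. Caprace and N.~Monod.
\newblock Erratum and addenda to ``Isometry groups of non-positively curved spaces: discrete subgroups''.
\newblock arXiv:1908.10216, 2019.

\bibitem[CS24]{CS24}
N.~Cavallucci and A.~Sambusetti.
\newblock Convergence and collapsing of CAT$(0)$-lattices.
\newblock arXiv:2405.01595, 2024.

\bibitem[FL08]{FL08}
T.~Foertsch and A.~Lytchak.
\newblock The de Rham decomposition theorem for metric spaces.
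\newblock {\em Geom. Funct. Anal.}, 18:120--143, 2008.

\bibitem[FY92]{FY92}
K.~Fukaya and T.~Yamaguchi.
\newblock The fundamental groups of almost nonnegatively curved manifolds.
\newblock {\em Ann. of Math.}, 136:253--333, 1992.

\bibitem[GK17]{GK17}
F.~Gu\'eritaud and F.~Kassel.
\newblock Maximally stretched laminations on geometrically finite hyperbolic manifolds.
\newblock {\em Geom. Topol.}, 21:693--840, 2017.

\bibitem[GKM08]{GKM08}
T.~Gelander, A.~Karlsson, and G.A. Margulis.
\newblock Superrigidity, generalized harmonic maps and uniformly convex spaces.
\newblock {\em Geom. Funct. Anal.}, 17:1524--1550, 2008.

\bibitem[Kle99]{Kle99}
B.~Kleiner.
\newblock The local structure of length spaces with curvature bounded above.
\newblock {\em Math. Z.}, 231:409--456, 1999.

\bibitem[KS93]{KS93}
N.~Korevaar and R.~Schoen.
\newblock Sobolev spaces and harmonic maps for metric space targets.
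\newblock {\em Comm. Anal. Geom.}, 1:561--659, 1993.

\bibitem[Mon06]{Mon06}
N.~Monod.
\newblock Superrigidity for irreducible lattices and geometric splitting.
\newblock {\em J. Amer. Math. Soc.}, 19:781--814, 2006.

\bibitem[MZ55]{MZ55}
D.~Montgomery and L.~Zippin.
\newblock {\em Topological transformation groups}.
\newblock Interscience, 1955.

\bibitem[Stu03]{Stu03}
K.T. Sturm.
\newblock Probability measures on metric spaces of nonpositive curvature.
\newblock {\em Contemp. Math.}, 338:357--390, 2003.

\bibitem[TT21]{TT21}
R.~Tessera and M.~Tointon.
\newblock A finitary structure theorem for vertex-transitive graphs of polynomial growth.
\newblock {\em Combinatorica}, 41:263--298, 2021.

\bibitem[Wil94]{Wil94}
G.~Willis.
\newblock The structure of totally disconnected, locally compact groups.
\newblock {\em Math. Ann.}, 300:341--363, 1994.

\bibitem[Wis07]{Wis07}
D.T. Wise.
\newblock Complete square complexes.
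\newblock {\em Comment. Math. Helv.}, 82:683--724, 2007.

\end{thebibliography}

\end{document}
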